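# A Short Proof of the Capacity Results for the Multicast Cognitive Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benammar, Piantanida and Shamai determined the capacity region of the multi-primary cognitive interference channel (CIFC) under mixed very weak/strong interference, a regime that contains very weak and very strong interference. We give a shorter proof. The converse rests on one identity, obtained from the chain rule, that writes a block mutual information as a sum of two single-letter terms. Weak interference bounds the first term, and strong interference bounds the second. Achievability needs only a two-layer superposition code. The same identity gives the multi-secondary capacity theorems, and a single application of the entropy power inequality covers the three Gaussian multi-primary regimes.

## I. Introduction

In the CIFC of Devroye, Mitran and Tarokh [2], two transmitters share a channel and the second knows the message of the first. With one receiver per message, capacity was found under very strong interference in [3] and under weak interference conditions in [4], [5].

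Benammar, Piantanida and Shamai [1] let one of the messages have many receivers. Their central result, [1, Theorem 4], allows weak and strong primary receivers to be present together. The difficulty in the converse is that one auxiliary variable must serve all the weak receivers.

Their proof uses two different tools. Strong receivers are handled by the Csiszár–Körner sum identity [6]. Weak receivers are handled by the argument of Nair and Wang [7], which, for each time instant, exchanges the past of one receiver for that of another, a symbol at a time. Salman and Varanasi [8] later relied on the Nair–Wang inequality for the related broadcast channel with nested multicast messages. Achievability in [1] goes through binning and Fourier–Motzkin elimination.

### Contributions and outline

We prove all the capacity theorems of [1], namely Theorems 2–8, with no added hypothesis.

- Section II gives a superposition inner bound and the identity (Lemma 1) that replaces both converse tools.
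- Section III proves the main theorem, which contains [1, Theorems 2–4], and then its Gaussian counterpart [1, Theorem 5].
- Section IV proves the multi-secondary results [1, Theorems 6–8].
- Section V compares the proofs and extends the result to multicasting of both messages.

The general inner bound [1, Theorem 1] and the non-tight multiple description bounds of [1] are neither used nor reproved.

The ingredients have precedents. The identity is a rearrangement of the sum identity, proved by telescoping in the spirit of Kramer [9]. The closest antecedent of our converse is the three-receiver outer bound of Nair and El Gamal [10, Propositions 6 and 7]. It has one shared auxiliary variable with a refinement for each further receiver, and a less noisy condition is used to remove a refinement. Related identifications appear in [11], and Farsani [12] treats strong interference directly by the sum identity. Superposition coding [13] is used for the ordinary CIFC in [14]. The Gaussian part uses, as [1] does, the ideas of Bergmans [15] and Costa [16]. Our contribution is to reduce every discrete regime of [1] to one identity and one code.

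### Notations and conventions

Logarithms are binary, $C(s)=\frac12\log(1+s)$, rates are nonnegative, and a minimum over the empty set is $+\infty$. We write $A_i^n=(A_i,\dots,A_n)$ and $A^n=A_1^n$. Alphabets are finite except in the Gaussian model.

The input pair is $\mathbf X=(X_1,X_2)$. A variable $U$ is *admissible* if $U-\mathbf X-(\text{outputs})$ is a Markov chain and $X_1$ is a function of $U$. Thus our $U$ is the pair $(U,X_1)$ of [1], and the terms $I(UX_1;Y)$ and $I(X_2;Z|UX_1)$ there read $I(U;Y)$ and $I(\mathbf X;Z|U)$ here.

## II. Problem Definition, Inner Bound and Basic Identity

The channel is memoryless and has no feedback. The messages $W_1,W_2$ are independent and uniform, and the encoders send $X_1^n(W_1)$ and $X_2^n(W_1,W_2)$. The primary receivers $Y_1,\dots,Y_N$ decode $W_1$. The secondary receivers $Z_1,\dots,Z_M$ decode $W_2$. The capacity region is the closure of the set of rate pairs at which the probability that some receiver errs can be made to vanish. It is convex by time sharing.

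The interference conditions are the less noisy and more capable orders of [17], conditioned on $X_1$. For outputs $A$ and $B$, write

- $A\preceq_{\rm ln}B$ if $I(V;A|X_1)\le I(V;B|X_1)$ whenever $V-\mathbf X-(A,B)$ is a Markov chain;
- $A\preceq_{\rm mc}B$ if $I(\mathbf X;A|X_1)\le I(\mathbf X;B|X_1)$ for every input distribution.

### A. Inner bound

Fix a partition $[1:N]=\mathcal W\cup\mathcal S$. Let $\mathcal R$ be the set of rate pairs such that, for some distribution of $(U,\mathbf X)$ with $U$ admissible,

$$
R_1\le\min_{j\in\mathcal W}I(U;Y_j),\qquad
R_2\le\min_k I(\mathbf X;Z_k|U),\qquad
R_1+R_2\le\min_{j\in\mathcal S}I(\mathbf X;Y_j).
\tag{1}
$$

This set is closed (Appendix A).

**Proposition 1 (Inner bound).** A pair satisfying (1) lies in the capacity region if, for the same distribution,

$$
R_1+R_2\le\min_k I(\mathbf X;Z_k).
\tag{2}
$$

The code has cloud centers $U^n(W_1)$ and satellites $\mathbf X^n(W_1,W_2)$. Receivers in $\mathcal W$ search among the centers, and all others search among the satellites. The routine error analysis is in Appendix B.

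### B. The identity behind the converses

Given a code of length $n$, define for each output $A$

$$
L(A)=\tfrac1n I(\mathbf X^n;A^n|W_1).
$$

We have $I(W_1;Y_j^n)=I(\mathbf X^n;Y_j^n)-nL(Y_j)$ and $I(W_2;Z_k^n)\le I(W_2;Z_k^n|W_1)\le nL(Z_k)$. By Fano's inequality, an achievable pair therefore satisfies

$$
R_1\le\tfrac1n I(\mathbf X^n;Y_j^n)-L(Y_j)+o(1),\qquad R_2\le L(Z_k)+o(1)
\tag{3}
$$

for all $j,k$.

Let $Q$ be an independent time, uniform on $[1:n]$. In the converses, inputs and outputs without a time index are those at time $Q$. Memorylessness gives $\frac1nI(\mathbf X^n;Y_j^n)\le I(\mathbf X;Y_j)$, so it remains only to control $L$.

**Lemma 1.** Choose a reference output $B$ and put $U=(Q,W_1,B^{Q-1})$. Then $U$ is admissible. For every output $A$, with $T=(U,A_{Q+1}^n)$,

$$
\boxed{\,L(A)=I(T;B|U)+I(\mathbf X;A|T).\,}
\tag{4}
$$

Consequently:

- (a) $L(B)=I(\mathbf X;B|U)$.
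- (b) If $A\preceq_{\rm ln}B$, then $L(A)\ge I(\mathbf X;A|U)$. If $B\preceq_{\rm ln}A$, the reverse inequality holds.
- (c) If $B\preceq_{\rm mc}A$, then $L(A)\ge L(B)$.

*Proof.* The pair $(Q,W_1)$ determines $X_1$, and $T-\mathbf X-(\text{outputs})$ is a Markov chain by memorylessness. So $U$ and $T$ are admissible.

Put $U_i=(W_1,B^{i-1})$. Since $U_{i+1}=(U_i,B_i)$, the chain rule gives

$$
H(A_i^n|U_i)-H(A_{i+1}^n|U_{i+1})=I(A_{i+1}^n;B_i|U_i)+H(A_i|U_i,A_{i+1}^n).
$$

Averaging over $i$ yields $\frac1nH(A^n|W_1)=I(T;B|U)+H(A|T)$. Subtracting $\frac1nH(A^n|\mathbf X^n)=H(A|\mathbf X)$ gives (4).

Now compare (4) with the ordinary chain rule, valid for any output $D$:

$$
I(\mathbf X;D|U)=I(T;D|U)+I(\mathbf X;D|T).
$$

Taking $A=B$ gives (a). Replacing $B$ by $A$ in the first term of (4) gives (b). Replacing $A$ by $B$ in the second term, and using (a), gives (c). To justify each replacement, apply the assumed order to the conditional distribution given $U=u$, respectively $T=t$, and average. Under these distributions $X_1$ is constant and the channel is unchanged. ∎

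The variable $T$ depends on the receiver $A$, but it is absent from (a)–(c). This is why one $U$ serves any number of receivers.

## III. Capacity Results for the Multi-Primary CIFC

In this section $M=1$, and the secondary output is $Z$.

### A. The mixed very weak/strong interference regime

**Assumption 1.** We have $Y_j\preceq_{\rm ln}Z$ for $j\in\mathcal W$ and $Z\preceq_{\rm mc}Y_j$ for $j\in\mathcal S$. Moreover, every distribution with $U$ admissible satisfies

$$
\min_{j\in\mathcal S}I(\mathbf X;Y_j)\le I(\mathbf X;Z)
\quad\text{or}\quad
\min_{j\in\mathcal W}I(U;Y_j)\le I(U;Z).
\tag{5}
$$

Which alternative holds may depend on the distribution, and either index set may be empty.

**Theorem 1 (Main theorem; [1, Theorem 4]).** Under Assumption 1, the capacity region is $\mathcal R$.

*Proof.* For achievability we check that (1) implies (2). This is immediate under the first alternative in (5). Under the second,

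$$
R_1+R_2\le I(U;Z)+I(\mathbf X;Z|U)=I(\mathbf X;Z).
$$

For the converse, take $B=Z$ in Lemma 1. Inserting (a), (b) and (c), in this order, into (3) gives, up to $o(1)$,

$$
\begin{aligned}
R_2&\le L(Z)=I(\mathbf X;Z|U),\\
R_1&\le I(\mathbf X;Y_j)-I(\mathbf X;Y_j|U)=I(U;Y_j), && j\in\mathcal W,\\
R_1+R_2&\le I(\mathbf X;Y_j)-L(Y_j)+L(Z)\le I(\mathbf X;Y_j), && j\in\mathcal S.
\end{aligned}
$$

Since $\mathcal R$ is closed, it contains the capacity region. ∎

### B. The very strong and very weak interference regimes

If $\mathcal W=\emptyset$, Assumption 1 is the very strong interference condition. The choice $U=X_1$ is then optimal, because $I(\mathbf X;Z|U)\le I(\mathbf X;Z|X_1)$. The region becomes

$$
R_2\le I(X_2;Z|X_1),\qquad R_1+R_2\le\min_jI(X_1X_2;Y_j),
$$

which is [1, Theorem 2].

If $\mathcal S=\emptyset$, the very weak interference conditions imply Assumption 1, and the sum-rate bound in (1) disappears. This is [1, Theorem 3].

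### C. The Gaussian channel

Let

$$
Y_j=X_1+b_jX_2+\xi_j,\qquad Z=aX_1+X_2+\xi,
$$

with standard Gaussian noises and power limits $P_1,P_2>0$. For $|c|\le\sqrt{P_1P_2}$, set

$$
s_j(c)=P_1+b_j^2P_2+2b_jc,\qquad s_Z(c)=a^2P_1+P_2+2ac.
$$

**Assumption 2.** We have $|b_j|\le1$ on $\mathcal W$ and $|b_j|\ge1$ on $\mathcal S$. If $\mathcal S\ne\emptyset$, then $\min_{j\in\mathcal S}s_j(c)\le s_Z(c)$ for all $|c|\le\sqrt{P_1P_2}$.

**Theorem 2 ([1, Theorem 5]).** Under Assumption 2, the capacity region is the union, over $\eta\in[0,1]$ and $c^2\le(1-\eta)P_1P_2$, of the sets

$$
\begin{aligned}
R_1&\le\min_{j\in\mathcal W}\bigl[C(s_j(c))-C(b_j^2\eta P_2)\bigr],\\
R_2&\le C(\eta P_2),\\
R_1+R_2&\le\min_{j\in\mathcal S}C(s_j(c)).
\end{aligned}
\tag{6}
$$

Writing $c=\rho\sqrt{(1-\eta)P_1P_2}$ gives the mixed regime of [1] and, when $\mathcal S=\emptyset$, its weak regime. When $\mathcal W=\emptyset$, write instead $c=\rho\sqrt{P_1P_2}$. The best $\eta$ is then $1-\rho^2$, which gives the very strong regime.

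We use the conditional entropy power inequality [18, Chapter 2]. If $F,G\in\mathbb R^n$ are conditionally independent given $W$, with conditional densities and finite second moments, then

$$
2^{2h(F+G|W)/n}\ge2^{2h(F|W)/n}+2^{2h(G|W)/n}.
$$

*Proof of achievability.* Scaling $(P_1,P_2,c)$ by a factor just below one preserves Assumption 2 and changes (6) continuously. We may therefore assume that the true power limits strictly exceed $P_1,P_2$.

Let $U=(X_1,X_u)$ be centered Gaussian, with variances $P_1$ and $(1-\eta)P_2$ and covariance $c$. Let $X_2=X_u+X_v$, where $X_v\sim\mathcal N(0,\eta P_2)$ is independent of $U$. Then (1) evaluates to (6).

If $\mathcal S\ne\emptyset$, Assumption 2 implies (2), and Proposition 1 applies (see the end of Appendix B). If $\mathcal S=\emptyset$, dirty-paper coding achieves (6), as shown in Appendix C.

*Proof of the converse.* Given $W_1$, the sequence $X_1^n$ is known. Hence $L(Y_j)=\lambda(b_j)$ and $L(Z)=\lambda(1)$, where

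$$
\lambda(b)=\tfrac1nI(X_2^n;bX_2^n+\xi^n|W_1)=\tfrac1nh(bX_2^n+\xi^n|W_1)-\tfrac12\log(2\pi e).
$$

Define $\eta\ge0$ by $\lambda(1)=C(\eta P_2)$. For $|b|\ge1$, data processing gives $\lambda(b)\ge\lambda(1)$. For $0<|b|<1$, realize the output as $b(X_2^n+\xi^n)+\sqrt{1-b^2}\,\tilde\xi^n$ with fresh standard noise $\tilde\xi^n$. The entropy power inequality gives

$$
2^{2\lambda(b)}\ge b^22^{2\lambda(1)}+1-b^2=1+b^2\eta P_2 .
$$

Thus $\lambda(b)\ge C(b^2\eta P_2)$ for $|b|\le1$, the cases $b=0,\pm1$ being equalities.

Let $c=\frac1n\mathbb E\langle X_1^n,X_2^n\rangle$. The Gaussian maximum entropy bound gives $\frac1nI(\mathbf X^n;Y_j^n)\le C(s_j(c))$. Now (3) yields (6) up to $o(1)$.

It remains to check the range of $(\eta,c)$. Put $\mu=\mathbb E[X_2^n|W_1]$ and $v=\frac1n\mathbb E\|X_2^n-\mu\|^2$. Maximum entropy gives $\lambda(1)\le C(v)$, so $\eta P_2\le v\le P_2$. Also $nc=\mathbb E\langle X_1^n,\mu\rangle$ and $\mathbb E\|\mu\|^2\le n(P_2-v)$. By Cauchy–Schwarz,

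$$
c^2\le P_1(P_2-v)\le(1-\eta)P_1P_2.
$$

This parameter set is compact, so we conclude along a convergent subsequence. ∎

## IV. Capacity Results for the Multi-Secondary CIFC

In this section $N=1$, and the primary output is $Y$.

**Assumption 3.** There is a set $\mathcal K\subseteq[1:M]$ such that:

- (Very strong interference) For $k\in\mathcal K$, we have $Z_k\preceq_{\rm mc}Y$, and $I(\mathbf X;Y)\le I(\mathbf X;Z_k)$ for every input distribution.
- (Very weak interference) For $k\notin\mathcal K$, we have $Y\preceq_{\rm ln}Z_k$, and $I(U;Y)\le I(U;Z_k)$ for every distribution with $U$ admissible.

### A. The very weak interference regime

**Theorem 3 ([1, Theorem 7]).** If Assumption 3 holds with $\mathcal K=\emptyset$, the capacity region consists of the pairs with

$$
R_1\le I(U;Y),\qquad R_2\le\min_kI(\mathbf X;Z_k|U)
$$

for some distribution with $U$ admissible.

*Proof.* This region is $\mathcal R$ with $\mathcal W=\{1\}$. Condition (2) holds because $R_1+R_2\le I(U;Z_k)+I(\mathbf X;Z_k|U)=I(\mathbf X;Z_k)$.

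For the converse, take $B=Y$ in Lemma 1. Parts (a) and (b) give $L(Y)=I(\mathbf X;Y|U)$ and $L(Z_k)\le I(\mathbf X;Z_k|U)$. Insert these into (3). ∎

### B. The very strong and mixed interference regimes

**Theorem 4 ([1, Theorems 6 and 8]).** If Assumption 3 holds with $\mathcal K\ne\emptyset$, the capacity region consists of the pairs with

$$
R_2\le\min_{k\in\mathcal K}I(\mathbf X;Z_k|X_1),\qquad R_1+R_2\le I(\mathbf X;Y)
$$

for some input distribution.

*Proof.* For $k\notin\mathcal K$, take the auxiliary variable in the very weak conditions to be $\mathbf X$. Together with the very strong conditions, this gives

$$
I(\mathbf X;Z_k)\ge I(\mathbf X;Y),\qquad
I(\mathbf X;Z_k|X_1)\ge I(\mathbf X;Y|X_1)\ge\min_{l\in\mathcal K}I(\mathbf X;Z_l|X_1).
$$

Hence Proposition 1 with $\mathcal S=\{1\}$ and $U=X_1$ achieves the region.

For the converse, apply Lemma 1 with $B=Z_k$ for each $k\in\mathcal K$. Part (a) gives $L(Z_k)\le I(\mathbf X;Z_k|X_1)$, and part (c) gives $L(Y)\ge L(Z_k)$. Insert these into (3). The distribution of $\mathbf X$ does not depend on $k$ and lies in a compact set, so the bounds pass to the limit. ∎

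## V. Comments and Discussion

### A. What has been removed

Lemma 1 does the work of the three separate converses in [1, Appendices C, D and G]. The Nair–Wang argument establishes an inequality at every time $i$, through a further chain of $i-1$ exchanges. A capacity converse needs only the average over $i$, and (4) supplies it with one comparison. The same formula also handles the strong receivers.

On the coding side, the discrete theorems need no rate splitting, covering step or Fourier–Motzkin elimination. Both encoders know $W_1$, so the cloud center and the primary codeword can be drawn together.

In the Gaussian case, the entropy power step is the same as in [1]. The saving is that one converse covers all three regimes, without the correlated-noise outer bound that [1] adapts from [19].

### B. Multicasting both messages

The reference output in Lemma 1 need not belong to a decoder. It may be a virtual receiver, as in [7]. This gives a capacity result for arbitrary $N$ and $M$, a setting left for future study in [1].

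**Corollary 1.** The capacity region is $\mathcal R$ if the following hold:

- Some channel from $\mathbf X$ to $B$ satisfies $Y_j\preceq_{\rm ln}B\preceq_{\rm ln}Z_k$ for all $j\in\mathcal W$ and all $k$. If $\mathcal W=\emptyset$, take $B$ constant.
- For each $j\in\mathcal S$, there is a $k$ with $Z_k\preceq_{\rm mc}Y_j$.
- For each $k$, condition (5) holds with $Z=Z_k$ for every distribution with $U$ admissible.

*Proof.* Achievability is as in Theorem 1. With reference $B$, Lemma 1(b) gives $L(Y_j)\ge I(\mathbf X;Y_j|U)$ for $j\in\mathcal W$ and $L(Z_k)\le I(\mathbf X;Z_k|U)$ for all $k$. For $j\in\mathcal S$, Lemma 1(c) with the corresponding $Z_k$ as reference gives $L(Y_j)\ge L(Z_k)$. Now (3) yields (1). ∎

## Appendix A: Basic Properties

**Closedness of $\mathcal R$.** Since $I(U;A)=I(\mathbf X;A)-I(\mathbf X;A|U)$, the bounds in (1) are continuous functions of the vector $\bigl(P_{\mathbf X},(I(\mathbf X;A|U))_A\bigr)$, where $A$ runs over the outputs. This vector ranges over the convex hull of

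$$
\bigl\{\bigl(P,(I_P(\mathbf X;A))_A\bigr):X_1\text{ is constant under }P\bigr\}.
$$

That set is compact and finite-dimensional, so its convex hull is compact. Hence $\mathcal R$ is closed.

**Threshold decoding.** We use Shannon's threshold test, which covers discrete and Gaussian variables alike. Fix $\delta>0$ and a pair $(V,A)$. Say that $a^n$ *accepts* $v^n$ if

$$
\prod_{i=1}^n\frac{p(a_i|v_i)}{p(a_i)}>2^{n(I(V;A)-\delta)}.
$$

- **(T1)** If $(V^n,A^n)$ is i.i.d. according to $P_{VA}$, the probability of acceptance tends to one, by the law of large numbers.
- **(T2)** If $V^n$ is i.i.d. according to $P_V$ and independent of $A^n$, the probability of acceptance is at most $2^{-n(I(V;A)-\delta)}$. Indeed, the product has mean one for each fixed $a^n$, and Markov's inequality applies. Here $A^n$ need not be i.i.d.

The test *given* $U^n$ uses the ratios $p(a_i|v_i,u_i)/p(a_i|u_i)$ and the information $I(V;A|U)$. Both facts hold for it, with conditional distributions and conditional independence given $U^n$.

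## Appendix B: Proof of Proposition 1

Use $\lceil2^{n(R_l-4\delta)}\rceil$ values for message $l=1,2$. Draw the centers $U^n(m_1)$ independently from $P_U^n$. Given the centers, draw the satellites $\mathbf X^n(m_1,m_2)$ independently from $P_{\mathbf X|U}^n(\cdot|U^n(m_1))$. Since $X_1$ is a function of $U$, the first input depends only on $m_1$, as required.

Each receiver looks for a unique index, as follows.

1. For $j\in\mathcal W$, $Y_j$ finds the $m_1$ whose center it accepts.
2. Each $Y_j$ with $j\in\mathcal S$, and each $Z_k$, finds the $m_1$ for which it accepts some satellite $\mathbf X^n(m_1,m_2)$.
3. Each $Z_k$ then finds the $m_2$ whose satellite it accepts given $U^n(m_1)$.

By (T1), the correct codewords are accepted with probability tending to one. The numbers of wrong candidates in the three searches are at most

$$
2^{n(R_1-4\delta)},\qquad 2\cdot2^{n(R_1+R_2-4\delta)},\qquad 2^{n(R_2-4\delta)}.
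$$

In the first two searches, each wrong candidate is independent of the output. In the third, it is conditionally independent of the output given the correct center. By (T2), (1) and (2), each search accepts a wrong candidate with probability at most $2\cdot2^{-3n\delta}$.

The error probability averaged over codebooks thus vanishes, so it vanishes for some sequence of codebooks. Let $\delta\to0$.

The proof also applies to Gaussian inputs whose variances are strictly below the power limits. An encoder sends zero in place of a codeword that exceeds its limit, and this event has vanishing probability. ∎

## Appendix C: Gaussian Achievability for $\mathcal S=\emptyset$

This is Costa's scheme [16], included for completeness. Keep the variables of Section III-C, and set

$$
\gamma=\frac{\eta P_2}{1+\eta P_2},\qquad V=X_v+\gamma(X_u+aX_1),\qquad J=I(U;V).
$$

The pair $(U,V)$ determines $\mathbf X$. The variable $V-\gamma Z=X_v-\gamma(X_v+\xi)$ is uncorrelated with $U$ and with $X_v+\xi$, so it is independent of $(U,Z)$. For $\eta>0$ this gives $h(V|Z)=h(V|U,Z)$, and hence

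$$
I(V;Z)-J=I(V;Z|U)=C(\eta P_2).
\tag{7}
$$

For $\eta=0$ we have $V=0$, and (7) is trivial.

Take the message sets and centers of Appendix B. Independently, draw for each $m_2$ a bin of $\lceil2^{n(J+2\delta)}\rceil$ sequences from $P_V^n$. Fix $\varepsilon>0$, and call $(u^n,v^n)$ *good* if:

- $\prod_i p(v_i|u_i)/p(v_i)\le2^{n(J+\delta)}$;
- the inputs it determines meet the power limits;
- when those inputs are sent, with probability at least $1-\varepsilon$ every $Y_j^n$ accepts $u^n$ and $Z^n$ accepts $v^n$.

Encoder 1 acts as in Appendix B. Encoder 2 uses the first sequence in bin $m_2$ that forms a good pair with $U^n(m_1)$, and sends zero if there is none. Each $Y_j$ looks for the unique accepted center. Receiver $Z$ looks for the unique bin containing an accepted sequence.

Under $P_{UV}^n$, a pair is good with probability tending to one, by the law of large numbers, (T1) and Markov's inequality. So, with probability tending to one, the good partners of the center have $P_{V|U}^n$-probability at least $\frac12$. By the first condition, their $P_V^n$-probability is then at least $\frac12 2^{-n(J+\delta)}$. The bin misses all of them with probability at most $\exp(-2^{n\delta}/2)$.

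The wrong centers and the sequences in wrong bins are independent of the outputs. By (6) and (7), their numbers are at most $2^{n(I(U;Y_j)-4\delta)}$ and $2\cdot2^{n(I(V;Z)-2\delta)}$, respectively. By (T2), the probability that any is accepted vanishes. The total error probability is at most $\varepsilon+o(1)$, and both $\varepsilon$ and $\delta$ are arbitrary. ∎
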